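\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short cycles in critical snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snark is critical if deleting any two adjacent vertices makes it
$3$-edge-colourable. Snarks can have girth logarithmic in their order, but
Nedela and \v Skoviera conjectured in 1996 that irreducible snarks, all of
which are critical, have girth at most $6$. We prove that every sufficiently
large critical snark of order $n$ has girth smaller than $(\log\log n)^C$,
where $C$ is an absolute constant, and that it contains at least $\log n$
disjoint cycles this short. The reason is that every cubic graph with fewer
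short cycles contains a large multipole whose removal does not affect
colourability.
\end{abstract}

\section{Introduction}

This paper concerns the structure of critical snarks of large order. Every
snark can be grown from a critical one by repeatedly subdividing two edges
and joining the new vertices, so critical snarks are the natural place to
look for the causes of uncolourability.

Small critical snarks are well understood. Maz\'ak, Rajn\'ik, and \v Skoviera
\cite{Morph} classified the cyclically $5$-connected ones up to order $36$.
They found that almost all are assembled from clusters of $5$-cycles taken
from the Petersen graph, and left open whether large snarks behave in a
similar way. The first question to settle here is whether a large critical
snark must contain short cycles at all.

For general snarks the answer is negative. Kochol \cite{Kochol} refuted the
girth conjecture of Jaeger and Swart \cite{JS} by constructing snarks of
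arbitrarily large girth. His construction uses a bounded number of copies of
a cubic graph of large girth, so the graphs of Erd\H os and Sachs \cite{ES}
give snarks of order $n$ and girth $\Omega(\log n)$. Up to a constant factor,
no cubic graph has larger girth. Karab\'a\v s et al.\ \cite{KMNS} showed that
a snark of large girth may even become colourable after deleting a suitable
pair of adjacent vertices.

For critical snarks the opposite is expected. Nedela and \v Skoviera
\cite[Conjecture~1]{NS} conjectured that irreducible snarks have girth at
most $6$; see \cite{Strict} for recent constructions of critical snarks with
girth $6$. As far as we know, the only upper bound available so far, for
critical or for irreducible snarks, has been the bound $O(\log n)$ shared by
all cubic graphs.

We reduce this bound to a fixed power of $\log\log n$
(Theorem~\ref{thm:main}). Thus a critical snark of large girth $g$ has at
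least $2^{2^{g^c}}$ vertices for some constant $c>0$, whereas a snark of
girth $g$ may have only $2^{O(g)}$. We do not obtain a constant bound, and
the conjecture itself remains open.

The proof finds a large multipole $X$ such that a colouring of the rest of
the graph can be turned into a $2$-factor with only even cycles. The
multipole is chosen in Section~\ref{sec:piece}, where Kempe switches outside
$X$ are used to make one colour class extendable to a perfect matching.
Sections~\ref{sec:networks} and~\ref{sec:routing} provide sparse networks of
paths inside $X$. In Section~\ref{sec:colouring} we use them to install a
flexible system of even cycles, which then absorbs all the other cycles
meeting~$X$.

Several ideas come from elsewhere. The overall plan is the absorbing method
of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. Describing an even
$2$-factor by signs on vertices and a flow follows Jaeger's balanced
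valuations \cite{Jaeger}. Our treatment of cuts is modelled on Karger's
sampling \cite{Karger} and rests on R\"acke's decomposition \cite{Racke}. The
potential in Lemma~\ref{lem:piece} resembles Hrushovski's predimension
\cite{Hru}, and the exact balancing in Lemma~\ref{lem:matching} is de Werra's
switching argument \cite{deWerra}.

We end the introduction with some notation. Logarithms have base $2$. For a
vertex set $S$, the set of edges with exactly one end in $S$ is $\partial S$,
and the number of edges with both ends in $S$ is $e(S)$. An \emph{arc} is an
edge with a direction. The \emph{double cover} $\tilde X$ of a graph $X$ has
vertices $(v,+)$ and $(v,-)$ for $v\in V(X)$, and edges $(u,\pm)(v,\mp)$ for
$uv\in E(X)$.

\section{Multipoles and criticality of snarks}

A \emph{multipole} is a cubic graph in which dangling edges are allowed. If
$X$ is a set of vertices of a cubic graph $G$, then $G-X$ is the multipole in
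which the edges of $\partial X$ are kept as dangling edges. A
\emph{colouring} is a proper edge colouring with colours $1,2,3$. A cubic
graph is colourable if and only if it has a $2$-factor whose cycles are all
even. The following fact is standard.

\begin{lemma}[Parity lemma]
In a colouring of a multipole with $k$ dangling edges, the number of dangling
edges of each colour is congruent to $k$ modulo $2$.
\end{lemma}

A \emph{snark} is a connected uncolourable cubic graph. It is \emph{critical}
if $G-\{u,v\}$ is colourable for all adjacent $u,v$, and \emph{bicritical} if
this holds for all distinct $u,v$. By \cite{NS}, the irreducible snarks are
exactly the bicritical ones. Most of the paper is devoted to the following
reducibility theorem.

\begin{theorem}\label{thm:reducible}
There is a constant $C$ with the following property. Let $G$ be a cubic graph
of sufficiently large order $n$ in which some set of at most $\log^2 n$
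vertices meets every cycle shorter than $(\log\log n)^C$. Then $G$ has a
connected induced subgraph $X$ with more than $\log^{102}n$ vertices and with
$|\partial X|\le\log^{101}n$ such that $G$ is colourable if and only if $G-X$
is.
\end{theorem}

\begin{theorem}\label{thm:main}
Every critical snark of sufficiently large order $n$ contains at least
$\log n$ disjoint cycles shorter than $(\log\log n)^C$. In particular, the
girth of critical snarks, and of irreducible snarks, is
$O((\log\log n)^C)$.
\end{theorem}

\begin{proof}
Otherwise a maximal family of disjoint short cycles covers at most $\log^2n$
vertices, and Theorem~\ref{thm:reducible} applies. Since $X$ contains two
adjacent vertices, $G-X$ is colourable. Hence so is $G$, a contradiction.
\end{proof}

\section{Methods of proof}\label{sec:methods}

From now on $G$ is as in Theorem~\ref{thm:reducible}, and
\[
\ell=\log n,\qquad \lambda=\log\ell,\qquad K=\ell^{100},\qquad t=\lambda^2 .
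\]
We fix integers $r_i,R_i,T_i$ and probabilities $h_i$ for $0\le i\le3$, a
probability $p$, and an integer $L$, so that
\begin{multline*}
\log\lambda\ll r_3\ll\log(1/h_3)\ll R_3\ll T_3\ll r_2\ll\cdots\\
\cdots\ll T_1\ll r_0\ll\log(1/h_0)\ll R_0\ll T_0\ll\log(1/p)\ll\log L .
\end{multline*}
Here each term is a sufficiently large constant multiple of the preceding
one. We choose $C$ so that $\lambda^C\ge L\lambda^3$. A quantity is
\emph{moderate} if it is at most a fixed power of $\lambda$. Thus $L$ and
$2^{T_0}$ are moderate, and every moderate quantity is $o(\ell)$. Rounding is
ignored where it is immaterial.

Besides the Chernoff and Hoeffding bounds \cite{AS}, we use the following
results.
\begin{itemize}
\item (Janson \cite{Janson}.) Suppose that random variables have ranges of
lengths $c_j$ and a dependency graph with degrees less than $\Delta$. Their
sum deviates from its mean by at least $a$ with probability at most
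$2\exp(-2a^2/(\Delta\sum c_j^2))$.
\item (Erd\H os and Tetali \cite{ET}.) If the probabilities of some events
sum to at most $1$, then the probability that $k$ mutually independent ones
occur is at most $1/k!$.
\item (Alon, Hoory, and Linial \cite{AHL}.) A graph of girth $g$ and average
degree at least $2+\theta$, where $\theta>0$, has at least
$(1+\theta)^{g/2-1}$ vertices.
\item (Gale, see \cite{Sch}.) Let $q$ be a function with sum zero on the
vertices of a capacitated digraph. A flow with net outflow $q$ exists if, for
every $S$, the arcs leaving $S$ have capacity at least $q(S)$.
\item (Edmonds, see \cite{Sch}.) A graph has a perfect matching if it has a
fractional perfect matching $x$ with $x(\partial S)\ge1$ for every odd set
$S$.
\end{itemize}

We apply the local lemma in the following form.

\begin{lemma}\label{lem:lll}
Consider finitely many events of two kinds, determined by independent
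variables.
\begin{itemize}
\item Each \emph{local} event depends on at most $\exp(\lambda^{2.5})$
variables. The local events depending on any one variable have total
probability at most $\exp(-\lambda^{2.8})$.
\item For each integer $s\ge\ell^{15}$ there are $O(\exp(s/\ell^{10}))$
\emph{global} events. Each depends on at most $s\exp(\lambda^{2.5})$
variables and has probability at most $\exp(-s/\ell)$.
\end{itemize}
Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Use the asymmetric local lemma \cite{AS}. Give a local event twice its
probability as its weight, and give a global event the weight
$\exp(-s/2\ell)$. The global weights sum to $o(1)$. Hence the weights of the
neighbours of a local event sum to $o(1)$, and those of a global event to
$o(s/\ell)$, which suffices.
\end{proof}

Call a graph \emph{$k$-solid} if every set $S$ with $|\partial S|<k$ differs
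from a union of components in $O(\ell^{102})$ vertices. Call a probability
distribution \emph{diffuse} if its atoms are at most $\ell^{-300}$. The next
lemma says that diffuse distributions can distinguish only few cuts of a
solid graph.

\begin{lemma}\label{lem:net}
Let $\Gamma$ be a $k$-solid graph, where $\ell^{20}\le k\le K$, with $O(n)$
vertices, bounded degrees, and at most two components. Put $s_0=k/\ell^4$.
For each integer $s\ge0$ there is a family $\Phi_s$ of real functions on
$V(\Gamma)$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $s<s_0$, then $\Phi_s$ consists of the indicators of unions
of components. Otherwise $|\Phi_s|\le\exp(s/\ell^{10})$, and each member of
$\Phi_s$ has the same value, $0$ or $1$, at both ends of all but $s\ell^4$
edges.
\item[\rm(ii)] Given $O(n)$ diffuse distributions $\pi$ and a set $S$ with
$|\partial S|\le s$, some $\varphi\in\Phi_s$ satisfies
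$|\pi(\varphi)-\pi(S)|\le1/\ell$ for all these $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
R\"acke's theorem \cite{Racke} implies that a connected graph on $N$ vertices
has a laminar family with the following property: every vertex set $S$, or
its complement, is a symmetric difference of members $J$ with
$\sum|\partial J|=O(\log^3N)|\partial S|$. These members correspond to the
edges of a minimum cut separating $S$ from its complement in the
decomposition tree. Fix such a family in each component.

For $s\ge s_0$ let $\Phi_s$ consist of all functions $1_{S_1}+\ell^{120}f$.
Here $S_1$ is a symmetric difference of components and of members $J$ with
$|\partial J|\ge k$ and $\sum|\partial J|=O(\ell^3s)$, while $f$ has values
in $\{0,\pm1\}$ and support of size at most $2s\ell^{-13}$. There are
$\exp(O(s\ell^4/k+s\ell^{-12}))$ such functions, and (i) follows.

Represent $S$ as above. Each member with $|\partial J|<k$ is nearly empty or
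nearly a component, so $S$ differs from an admissible $S_1$ in at most
$s\ell^{107}$ vertices. If $s<s_0$, then $S_1$ is a union of components and
$\varphi=1_{S_1}$ works. Otherwise obtain $f$ from $1_S-1_{S_1}$ by keeping
each value independently with probability $\ell^{-120}$. The support is small
enough with probability at least $1/2$. Each $\pi(\varphi)-\pi(S)$ is a sum
of independent centred terms of size at most $\ell^{-180}$, with variance at
most $\ell^{-180}$. The Chernoff bound gives (ii).
\end{proof}

\section{A multipole with sparse boundary}\label{sec:piece}

We identify vertex sets with the subgraphs they induce. Let $Z_0$ be the
given set meeting all short cycles, and put $\theta=1/(4L)$. By the bound of
Alon, Hoory, and Linial, every $Z\subseteq V(G)-Z_0$ with
$|Z|\le2^{\lambda^2}$ satisfies
\begin{equation}\label{eq:sparse}
e(Z)\le(1+\theta/2)|Z|,\qquad\text{and hence}\qquad|\partial Z|\ge|Z|/2 .
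\end{equation}

\begin{lemma}\label{lem:piece}
There is a connected $X\subseteq V(G)-Z_0$ such that
\begin{itemize}
\item[\rm(i)] $|X|>\ell^{102}$ and $b:=|\partial X|\le512KL^2$;
\item[\rm(ii)] the ends in $X$ of distinct edges of $\partial X$ are at
distance at least $L$ in $X$;
\item[\rm(iii)] $\tilde X$ is $K$-solid.
\end{itemize}
\end{lemma}

\begin{proof}
Consider disjoint sets $X,Z\subseteq V(G)-Z_0$ with $|Z|\le\ell^{102}<|X|$
such that every edge of $\partial X$ ends in $Z$. Put
\[
\psi=(1+\theta)|Z|-e(Z)+\theta|\partial X| .
\]
Call the pair admissible if $\psi\le32KL$, or if $X$ is bipartite and
$\psi\le64KL$. An admissible pair exists: take the neighbours of $Z_0$ for
$Z$ and all remaining vertices for $X$. Choose one with $|X|$ minimum. By
\eqref{eq:sparse}, both $|Z|$ and $|\partial X|$ are at most $512KL^2$, and
consequently $|X|>2^{\lambda^2}$. This gives (i), and leaves room in the size
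conditions for the changes below.

Suppose that a path with $j\le L$ vertices in $X$ joins two edges of
$\partial X$. Moving it to $Z$ changes $\psi$ by at most $2\theta j-1<0$,
contrary to minimality. This proves (ii).

Next suppose that fewer than $K$ edges split $X$ into parts $X_1,X_2$, both
larger than $\ell^{102}$. Let $X_1$ meet at most half of $\partial X$. If
$b\ge6K/\theta$, replace $X$ by $X_1$ and add its neighbours in $X_2$ to $Z$;
this does not increase $\psi$. If $b<6K/\theta$, take $X_1$ with its set of
neighbours; then $\psi\le2|\partial X_1|\le32KL$. Both cases contradict
minimality, so there is no such split. By (ii) and the girth, all components
of $X$ are larger than $\ell^{102}$. Hence $X$ is connected.

Finally, let $S\subseteq V(\tilde X)$ have $|\partial S|<K$, and let $V_j$ be
the set of vertices with exactly $j$ lifts in $S$. Fewer than $K$ edges join
different classes, so one class contains all but $\ell^{102}$ vertices of
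$X$. If it is $V_0$ or $V_2$, we are done. If $X$ is bipartite, (iii) follows
directly from the previous paragraph. In the remaining case, sign each vertex
of $V_1$ according to its lift in $S$. Fewer than $K$ edges have equal signs
at both ends. Deleting one end of each leaves a bipartite set
$X'\subsetneq X$. Replacing $X$ by $X'$ and adding its neighbours to $Z$
raises $\psi$ by $O(K)$. The new pair is admissible, a contradiction.
\end{proof}

We shall prove Theorem~\ref{thm:reducible} for this $X$. Assume that $G-X$ is
colourable. Given a colouring, let $X_0$ arise from $X$ by deleting the ends
of the edges of $\partial X$ coloured $3$.

\begin{lemma}\label{lem:matching}
The colouring can be chosen so that
\begin{itemize}
\item[\rm(i)] $\tilde X_0$ is $(K/4)$-solid, with one component in each
component of $\tilde X$;
\item[\rm(ii)] $X_0$ has a fractional perfect matching $x$ with
$1/8\le x\le13/24$;
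\item[\rm(iii)] $X_0$ has a perfect matching $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify each edge of $\partial X$ with its end $v\in X$, and put $\nu=L/4$.
The balls of radius $\nu$ around the lifts $\tilde v$ of these vertices are
disjoint trees, each with two branches. Let $\pi_{\tilde v}$ and
$\pi'_{\tilde v}$ be the uniform distributions on the leaves of the two
branches. Apply Lemma~\ref{lem:net} to $\tilde X$ with $s=100b+K$. For each
$\varphi\in\Phi_s$ whose averages under these distributions lie in $[-1,2]$,
define two bounded weights, summing over the two lifts of $v$:
\[
w_1(v)=\sum|\pi_{\tilde v}(\varphi)-\pi'_{\tilde v}(\varphi)|,\qquad
w_2(v)=\sum\operatorname{sign}(\tilde v)
\bigl(\pi_{\tilde v}(\varphi)+\pi'_{\tilde v}(\varphi)\bigr).
\]
If $X$ is bipartite, include also the weight $\tau(v)=\pm1$ given by the
bipartition. There are at most $\exp(K/\ell^9)$ weights.

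Switch every $(1,2)$-Kempe path between dangling edges independently with
probability $1/2$. By Hoeffding's bound, in some outcome the totals of
colours $1$ and $2$ differ by at most $K/\lambda$ for every weight. Do this
alternately for $(1,2)$ and $(2,3)$. Two rounds divide the deviation of
colour $3$ from the mean by four, up to an error $O(K/\lambda)$. Eventually
all three totals of every weight are within $O(K/\lambda)$ of each other.

We can make the totals of $\tau$ exactly equal. They have the same parity by
the parity lemma, and their sum is divisible by $3$, so each differs from
their mean by an even number. Suppose that colour $i$ is above the mean and
$j$ is below. Some $(i,j)$-path contributes $2$ to their difference, and
switching it moves both totals by $2$ towards the mean. Only $O(K/\lambda)$
switches are needed. Thus colour $3$ carries a third of every weight up to
$o(K)$, and exactly a third of $\tau$.

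(i) Let $S_0\subseteq V(\tilde X_0)$ have $c<K/4$ boundary edges. Extend it
to $S\subseteq V(\tilde X)$ by placing each deleted vertex with one of its
neighbours. Then $|\partial S|=c+c'\le s$, where $c'$ counts the deleted
vertices whose neighbours are separated. Put
$\delta(\tilde v)=|\pi_{\tilde v}(S)-\pi'_{\tilde v}(S)|$. A retained
$\tilde v$ with $\delta(\tilde v)>0$ has an edge of $\partial S_0$ in its
ball. Hence $\delta$ sums to at most $c$ over the retained vertices, and by
the balance of $w_1$, to at most $c/2+o(K)$ over the deleted ones. A vertex
counted by $c'$ has $\delta=1$ unless its ball contains an edge of
$\partial S_0$. So $|\partial S|\le5c/2+o(K)<K$, which proves solidity. The
claim about components follows because each has at least $2^{L/5}$ vertices.

(ii) Put $a_v=-2/3$ if $v$ has colour $3$, and $a_v=1/3$ otherwise. Start
with $1/3$ on every edge of $X$, and add $(-1)^{j-1}2^{-j}a_v$ to the edges
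at depth $j\le\nu$ from each $v$. The edges at deleted vertices get $0$, and
the others change by at most $1/6$. The vertex sums in $X_0$ equal $1$,
except at the leaves of these trees.

To correct the leaves, we find a flow in $\tilde X_0$, of absolute value at
most $1/24$ on each edge, with net outflow
\[
q=\tfrac12\sum_{\tilde v}\operatorname{sign}(\tilde v)\,a_v\,
(\pi_{\tilde v}+\pi'_{\tilde v}).
\]
Measuring it from $+$ to $-$ and averaging over the two lifts of each edge
gives the required correction. The sum of $q$ on each component is zero, by
antisymmetry or by the balance of $\tau$. Let $S_0$ have $c\ge1$ boundary
edges. If $c\ge50b$, then $|q(S_0)|\le2b\le c/24$. If $K/4\le c<50b$, the
balance of $w_2$ gives $q(S_0)=o(K)$. If $c<K/4$, then
$q(S_0)=O(\ell^{102}2^{-\nu})=o(1)$ by (i). Gale's theorem supplies the flow.

(iii) By the parity lemma, $|X_0|$ is even. An odd set $S$ with at least
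eight boundary edges in $X_0$ has $x(\partial S)\ge1$. Otherwise, by (i) we
may assume that $|S|=O(\ell^{102})$. The vertices of degree $2$ in $X_0$ are
at distance at least $L-2$ from each other. By \eqref{eq:sparse} and the
girth, a component of $S$ containing a cycle would therefore have more than
eight boundary edges. Thus $S$ is a forest. Its two partite sets have
different sizes, so again $x(\partial S)\ge1$. Edmonds' theorem applies.
\end{proof}

Together with the edges coloured $3$, the matching $M$ forms a perfect
matching of $G$. The cycles of the complementary $2$-factor that avoid $X_0$
are even, and we leave them alone. Replace each excursion of this $2$-factor
from $X_0$ by one \emph{rigid} edge, and set $x=0$ on rigid edges. We obtain
a cubic graph $H$ on the vertex set $X_0$, with the $2$-factor $F=H-M$. Its
girth, and the distance between any two rigid edges, are at least $L-2$.
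\emph{All distances are henceforth measured in $H$.} Every configuration of
radius below $L/3$ lies in a tree, and we use this without further mention.

Call an edge of $H$ odd or even according to the length of the path of $G$
which it represents. Signs at its ends are \emph{correct} if they differ on
an odd edge and agree on an even one. It suffices to find signs on $V(H)$ and
a $2$-factor of $H$ which contains all rigid edges and has correct signs on
every edge.

Let $\tilde H$ be the cover of $H$ in which every edge lifts to its two
correct signings. It has $\tilde X_0$ as a spanning subgraph, so it is
$(K/4)$-solid if $X$ is not bipartite. Suppose that $X$ is bipartite and that
the lifts of exactly $f$ rigid edges join the two components of $\tilde X_0$.
\begin{itemize}
\item If $f<\ell^{50}$, call these edges \emph{exceptional} and lift them the
other way. Then $\tilde H$ has two components and is $(K/4)$-solid.
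\item If $f\ge\ell^{50}$, then $\tilde H$ is $\ell^{50}$-solid. Indeed, let
$S$ differ from one component of $\tilde X_0$ in $O(\ell^{102})$ vertices.
Each of the $2f$ lifts is either cut by $S$, or has an end whose ball of
radius $L/4$ in $\tilde X_0$ contains a cut edge. These balls are disjoint.
\end{itemize}

\section{Random networks}\label{sec:networks}

\subsection{Two walks}

We use two Markov chains whose states are arcs of $\tilde H$. Each is given
by weights $\omega$ on \emph{transitions} between consecutive arcs.
\begin{itemize}
\item The \emph{alternating walk} uses the lifts of $M$ directed from $+$ to
$-$, and the lifts of non-rigid edges of $F$ directed from $-$ to $+$. The
weight of a transition is the value of $x$ on its $F$-edge.
\item The \emph{line walk} uses all arcs. The weight of a transition between
two distinct edges at a vertex is the value of $x$ on the third edge. In
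particular, the edge omitted at a vertex is never rigid.
\end{itemize}
At each state $a$, the incoming and the outgoing weights have the same sum
$\mu(a)\in[1/8,1]$. So $P(a,a')=\omega(a,a')/\mu(a)$ has stationary measure
$\mu$. A \emph{trajectory} is a sequence of states joined by transitions of
positive weight, and we often identify it with its projection to $H$.

Neither walk backtracks, and away from rigid edges both branch at least every
second step. Hence there is an absolute $\kappa<1$ such that every trajectory
with $j\le L/4$ steps has probability $O(\kappa^j)$. For every vertex $o$ it
follows that
\begin{equation}\label{eq:spread}
\Pr(\text{after $j$ steps the walk is within distance $\rho$ of $o$})
=O(\kappa^{j-\rho}).
\end{equation}
The same holds for the reversed walks.

Regard the transitions as the edges of an undirected graph on the states. Two
states sharing a vertex are joined in this graph by a path of bounded length.
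Therefore it inherits the components and, up to a constant factor, the
solidity of $\tilde X_0$ or of $\tilde H$. We take the families $\Phi_s$ of
Lemma~\ref{lem:net} in these two graphs, with $s$ at most the number of
transitions.

\begin{definition}
An \emph{$s$-test set} is a set $\{a:P^t\varphi(a)>1/2\}$, where
$\varphi\in\Phi_s$, which cuts at most $\lambda^3s$ transitions.
\end{definition}

For $s<s_0$ the test sets are the unions of components. If a set $S$ of
states cuts $s$ transitions, then there is an $s$-test set $Y$ such that
\begin{equation}\label{eq:test}
\{P^t1_S\ge2/3\}\subseteq Y\subseteq\{P^t1_S>1/3\}.
\end{equation}
Indeed, the distributions $P^t(a,\cdot)$ are diffuse, so Lemma~\ref{lem:net}
gives \eqref{eq:test}. Stationarity gives $\|P^t1_S-1_S\|_1=O(ts)$, so $Y$
cuts only $O(ts)$ transitions.

\subsection{Hubs, wires, and ports}

We make independent random choices on four levels. Levels $1$ and $3$ use the
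alternating walk, and level $2$ uses the line walk. On level $i\ge1$ we drop
the index $i$ and put
\[
d=\lambda^{30i},\qquad \eta=\lambda^{-5},\qquad \varepsilon=dh/\lambda^3 .
\]
Each state $a$ becomes a \emph{hub} with probability $h\mu(a)$. In each of
two independent \emph{rounds}, every trajectory $\gamma$ with $2R$ or $2R+1$
steps from a hub $u$ to a hub $v$ becomes a \emph{wire} with probability
$dP(\gamma)/(h\mu(v))$. Here $P(\gamma)$ is the probability that the walk
from $u$ follows $\gamma$. The wire is \emph{incident} with $u$ and $v$. The
overall probability that $\gamma$ becomes a wire in a given round is
\begin{equation}\label{eq:wire}
dh\,\mu(u)P(\gamma).
\end{equation}
In particular, the expected number of wires through a vertex is $O(dhR)$.

Two wires of the same level \emph{clash} if they are within distance $r$ and
are incident with no common hub. A hub is \emph{crowded} if a wire of its
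level, not incident with it, passes within distance $3r$. A wire is
\emph{faulty} if it clashes with another wire or is incident with a crowded
hub. The wires are the \emph{objects} of level $i$.

For each vertex $z$ farther than $r_0$ from the rigid edges, fix a path $zyw$
with $zy\in F$ and $yw\in M$, and mark it with probability $h_0$. The objects
of level $0$ are the marked paths and the exceptional edges. A marked path
farther than $r_0$ from all other objects of level $0$ is a \emph{port}. Its
\emph{entrance} is the edge of $M$ at $z$, directed towards $z$.

For $i\ge1$, a state is \emph{$i$-good} if some trajectory with $R_i$ steps
leads from it to an uncrowded hub $v$ of level $i$ and stays farther than
$r_i$ from all wires of level $i$ not incident with $v$. A state of either
walk is \emph{$0$-good} if some trajectory with $R_0$ or $R_0+1$ steps leads
from it to the entrance of a port and, for every $j$, stays farther than
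$r_j$ from all other objects of level $j$.

For a set $S$ of hubs of one level, let $c(S)$ count the wires with exactly
one incident hub in $S$. Let $c_2(S)$ count those from the second round, and
let $\bar c(S)$ be the expectation of $c_2(S)$ given the hubs. Put
\[
\alpha_S(a)=\sum_{u\in S}\frac{P^R(u,a)}{h\mu(a)},\qquad
\beta_S(a)=\sum_{v\in S}\frac{P^R(a,v)}{h\mu(v)} .
\]
Let $Q$ be the walk on hubs that follows a uniformly chosen outgoing wire of
the first round, and stays put if there is none. For $\varphi\in\Phi_s$ let
$Z_\varphi$ be the set of hubs where $Q^t\varphi>1/2$.

\begin{proposition}\label{prop:choice}
The choices can be made so that the following hold on all the levels to which
they apply.
\begin{itemize}
\item[\rm(a)] If $S$ is the set of all hubs, then $\alpha_S$ and $\beta_S$
are $1\pm\eta/10$ everywhere. In each round, every hub has $(2\pm\eta)d$
outgoing wires and $(2\pm\eta)d$ incoming wires.
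\item[\rm(b)] At most $\lambda^3$ wires incident with a hub contain a given
vertex at distance $r$ from it. An uncrowded hub is incident with at most
$3\lambda^6$ faulty wires.
\item[\rm(c)] From every state, the walk is at an $i$-good state after $T_i$
steps with probability at least $0.9$. For $i\ge1$ the analogous statement
holds for the reversed walk.
\item[\rm(d)] The numbers of wires leaving and entering an $s$-test set
differ by at most $\varepsilon s$. At most $\varepsilon s$ of these wires are
faulty.
\item[\rm(e)] For an $s$-test set of either walk, at most $s\sqrt{h_j}$ cut
transitions lie within distance $r_j$ of the objects of level $j$.
\item[\rm(f)] $c_2(Z_\varphi)\ge\bar c(Z_\varphi)/2-\varepsilon s$ for every
$\varphi\in\Phi_s$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:lll}, with one variable for each potential hub, wire,
and mark. The failures of (a)--(c) are local events of radius
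$O(\log\lambda)$. It suffices to bound each by $\exp(-\lambda^3)$.

(a) The sums $\alpha_S(a)$ and $\beta_S(a)$ have mean $1$ and independent
terms of size $O(\kappa^R/h)$. When they are as claimed near a hub, its
expected degrees are $(2\pm\eta/5)d$. Both claims follow from the Chernoff
bound.

(b) When the first part of (a) holds nearby, the expected number of wires in
the first claim is $O(d\kappa^r)<1$. The Erd\H os--Tetali bound applies.

For the second claim fix a hub $u$. A \emph{witness} consists of a wire
$\gamma$ between $u$ and a hub $v$, and a wire $\gamma'$ that clashes with
$\gamma$ or makes $v$ crowded. Given $\gamma$, the expected number of such
$\gamma'$ is
\begin{equation}\label{eq:fault}
2^{O(r)}dhR^2+O(d\kappa^R)<d^{-2}.
\end{equation}
The second term counts the wires $\gamma'$ incident with $u$, which must
follow $\gamma$ almost to its end. Hence, except with probability
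$1/(\lambda^3)!$, there are no $\lambda^3$ witnesses whose hubs other than
$u$ are pairwise distinct. In that case some $3\lambda^3$ hubs other than $u$
meet all witnesses.

Suppose that $u$ is uncrowded and that $u'\ne u$ is a hub of a witness. Then
$\gamma$ follows the shortest path from $u$ to $u'$ for $r$ steps. This is
clear if $u'=v$ or if $\gamma'$ is incident with $u$. Otherwise it holds
because $\gamma'$ avoids the ball of radius $3r$ around $u$, and so lies in a
single branch. The first claim now gives the bound $3\lambda^6$.

(c) Let $i\ge1$. Give each trajectory $\gamma$ with $R$ steps from a fixed
state the weight $P(\gamma)/\mu(v)$, where $v$ is its last state. With
probability $1-o(1)$, those ending at hubs have total weight at least $h/2$.
Those which end at a hub but violate another condition of goodness have
expected weight at most $h\cdot2^{O(r)}dhR^2=o(h)$. By Markov's inequality,
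the state is good with probability $1-o(1)$.

For $i=0$, the trajectories ending with an edge of $M$ have total probability
at least $1/8$. The same argument, with marks in place of hubs, applies to
every state farther than $3R_0$ from the rigid edges. By \eqref{eq:spread},
the other states have mass $o(1)$ after $T_0$ steps.

In all cases the goodness of a state depends on a ball of radius $O(R_i)$,
whereas the distribution after $T_i$ steps has atoms $O(\kappa^{T_i})$.
Janson's inequality gives (c).

The failures of (d)--(f) are the global events. They cannot occur for
$s<s_0$.

(d), (e) The difference in (d) is a signed sum, over the cut transitions, of
the numbers of wires using them. It has mean zero by \eqref{eq:wire} and
stationarity. By \eqref{eq:fault}, the expected number of uses of cut
transitions by faulty wires is $O(\lambda^3s\cdot dhR/d^2)=o(\varepsilon s)$.
The count in (e) has mean $o(s\sqrt{h_j})$. Exceptional edges contribute at
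most $\ell^{51}$ to it, and they exist only when $s_0=\Omega(\ell^{96})$.
Each of these sums has at most $\lambda^3s$ terms, with moderate ranges and
moderate dependency degrees. Janson's inequality bounds the failure
probability by $\exp(-s/\ell)$.

(f) Given the hubs and the first round, $Z_\varphi$ is fixed, and the
Chernoff bound gives failure probability at most $\exp(-\varepsilon s/4)$.
The event depends only on the variables within distance $O(tR)$ of the at
most $s\ell^4$ transitions excluded in Lemma~\ref{lem:net}(i). There are at
most $s\exp(\lambda^{2.5})$ of them.
\end{proof}

Fix such a choice. Every cut among the hubs is then close to a test set.

\begin{lemma}\label{lem:cuts}
For every set $S$ of hubs there is an $s$-test set $Y$, with
$s=O(\lambda^2c(S)/(dh))$, which disagrees with $S$ on
$O(\lambda^4c(S)/d)$ hubs.
\end{lemma}

\begin{proof}
Let $S'$ be the set of the other hubs. Put $\bar c=\bar c(S)$ and
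$\delta=\alpha_S\beta_{S'}+\alpha_{S'}\beta_S$. Splitting each potential wire
in the middle gives
\[
\frac{\bar c}{dh}\ \ge\ \sum_a\mu(a)\delta(a)
+\sum_{a,a'}\omega(a,a')\alpha_S(a)\beta_{S'}(a').
\]
Let $\hat S=\{a:\alpha_S(a)\ge\alpha_{S'}(a)\}$. By (a), on $\hat S$ we have
$\alpha_S\ge1/4$ and $\alpha_{S'},\beta_{S'}\le4\delta$. The symmetric
statement holds outside $\hat S$. A transition $aa'$ leaving $\hat S$
therefore satisfies $\alpha_S(a)\beta_{S'}(a')+\delta(a')\ge1/8$. Equal
weights enter and leave $\hat S$, so
\[
|\partial\hat S|=O(\bar c/(dh)).
\]

Start a walk at each hub. After $R$ steps, the expected number of walks whose
membership in $\hat S$ differs from the membership of their start in $S$ is
at most $4h\sum\mu\delta=O(\bar c/d)$. From then on their total distribution
is at most $2h\mu$, so each further step adds $O(h|\partial\hat S|)$. Thus
\begin{equation}\label{eq:hubs}
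\sum_{u\text{ hub}}|1_S(u)-P^t1_{\hat S}(u)|=O(t\bar c/d).
\end{equation}
In the first $R$ steps these walks cross $\partial\hat S$ only
$O(R|\partial\hat S|)$ times in expectation. Hence, by altering $\hat S$ to
agree with $S$ on the hubs, we get a set cutting $s_1=O(R\bar c/(dh))$
transitions.

By (b), the distributions $Q^t(u,\cdot)$ have atoms at most
$(\lambda^3/d)^t$, so they are diffuse. Let $\varphi\in\Phi_{s_1}$
approximate the altered set for these distributions. The column sums of $Q$
are $1+O(\eta)$, so $\|Q^t1_S-1_S\|_1=O(tc(S)/d)$. Therefore $Z_\varphi$ and
$S$ differ in $O(tc(S)/d)$ hubs. Moving one hub changes $\bar c$ and $c_2$ by
$O(d)$, and (f) yields
\[
\bar c\le2c_2(Z_\varphi)+2\varepsilon s_1+O(tc(S))=O(tc(S))+o(\bar c).
\]
So $\bar c=O(tc(S))$. Apply \eqref{eq:test} to $\hat S$ and use
\eqref{eq:hubs}.
\end{proof}

\section{Routing around obstacles}\label{sec:routing}

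\begin{definition}
A subgraph $A$ of $H$ is an \emph{$i$-obstacle} if
\begin{itemize}
\item[(O1)] every path of length at most $r_i/10$ between vertices of $A$
lies in $A$;
\item[(O2)] every ball of radius $r_i/10$ contains at most $\lambda^{30i+1}$
vertices of $A$;
\item[(O3)] every vertex of $A$ is joined to an object of some level $j\le i$
by a path in $A$ of length at most $r_j-r_i$.
\end{itemize}
\end{definition}

By (O3) and (e), for every $s$-test set
\begin{equation}\label{eq:thin}
\text{at most $4s\sqrt{h_i}$ cut transitions lie within distance $r_i$ of
$A$.}
\end{equation}

Let $i\ge1$, and let $A$ be an $(i-1)$-obstacle. Consider a state of the walk
of level $i$ whose edge is not in $A$. It is a \emph{source} if its tail is
in $A$, and a \emph{sink} if its head is in $A$. Both are called
\emph{terminals}. A set of terminals is \emph{balanced} if, for every $s$,
the numbers of its sources and of its sinks in any $s$-test set differ by at
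most $h_i^2s$.

\begin{proposition}\label{prop:routing}
For every set of terminals on distinct edges there is a family $\mathcal N$
of trajectories with the following properties.
\begin{itemize}
\item[\rm(i)] Adding any members of $\mathcal N$ to $A$ gives an
$i$-obstacle. Members meet $A$ only in ends of terminals. Members sharing a
vertex outside $A$ use the same lift of it.
\item[\rm(ii)] In every balanced subset of the terminals, the sources can be
joined bijectively to the sinks by trajectories composed of members of
$\mathcal N$, so that each vertex outside $A$ is visited at most once.
\end{itemize}
\end{proposition}

\begin{proof}
Put $m=\lambda^{30(i-1)+1}$.

\medskip\noindent\emph{Step 1: pruning.}
Delete the hubs that are crowded or within distance $10R$ of $A$. Delete the
wires that are faulty or incident with a deleted hub. Let $u$ be a surviving
hub. A wire between $u$ and a hub within distance $10R$ of $o\in A$ follows
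the shortest path from $u$ to $o$ for more than $r$ steps. By (b) and (O2),
the hub $u$ loses at most $3\lambda^6+\lambda^3m\le d/\lambda^{20}$ wires.

Let $S$ be a set of surviving hubs, crossed by $c'$ surviving wires. Add
deleted hubs to $S$ so as to minimise $c=c(S^*)$ for the resulting set $S^*$.
Take $Y$ and $s$ from Lemma~\ref{lem:cuts} for $S^*$, and note that
$\varepsilon s=o(c)$. By (d) and \eqref{eq:thin}, at most
\[
\varepsilon s+2^{O(R)}s\sqrt{h_{i-1}}=o(c)
\]
deleted wires cross $Y$. Compare $S^*$ with the extension of $S$ that agrees
with $Y$ on the deleted hubs. This gives
\[
c\le c'+o(c)+(d/\lambda^{20})\cdot O(\lambda^4c/d)=c'+o(c).
\]
By (a) and (d), the numbers of wires leaving and entering $S^*$ differ by at
most $\varepsilon s+O(\eta d)\cdot O(\lambda^4c/d)=o(c)$. Consequently,
\begin{equation}\label{eq:out}
\text{at least $c/3$ surviving wires leave $S$.}
\end{equation}

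\noindent\emph{Step 2: access paths.}
Run the walk from a source for $T$ steps; sinks are treated with the reversed
walk. By (O1), the branch beyond the source contains no vertex of $A$ up to
depth $100T$. Surviving wires are farther than $5R$ from $A$. Those meeting a
ball of radius $r/2$ pairwise share a hub, so there are $O(d)$ of them. By
\eqref{eq:spread}, applied to the preceding $r/4$ steps at each time, the
walk comes within distance $r/10$ of a surviving wire with probability
$O(Tdr\kappa^{r/8})=o(1)$.

By (c), the walk ends at a good state with probability at least $0.9$. From
there we continue to an uncrowded hub, which is far from $A$ and so survives.
Two independent walks separate within $T/2$ steps with probability $1-o(1)$.
Hence each terminal has two such \emph{access paths}, ending at hubs at
distance at least $T$. By (O1), access paths of different terminals are
disjoint outside $A$, and their hubs are also at distance at least $T$.

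Let $\mathcal N$ consist of the access paths and the surviving wires. Members
meeting outside $A$ share a hub or a terminal, and therefore use the same
lifts. Now add some members to $A$, and take two vertices of the result at
distance at most $r/10$. If one lies on a wire, then the other lies on a
member sharing a hub with that wire. Otherwise each lies in $A$ or on an
access path, and the corresponding vertices of $A$ are joined in $A$ by (O1).
In both cases the result contains a short path between the two vertices,
hence the shortest one. This is (O1). A ball of radius $r/10$ contains
$O((d+m)r)\le\lambda d$ of its vertices, which is (O2). Finally, (O3) holds
because $2T\le r_{i-1}-r$. This proves (i).

\medskip\noindent\emph{Step 3: the flow.}
Take a balanced subset. Send $1/2$ from each source along each of its access
paths, and spread it equally over the surviving wires leaving the hub
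reached. Treat sinks symmetrically. This leaves a supply $q$ on the surviving
hubs, with sum zero and $|q|\le1/d$.

All the hubs supplied by a terminal lie on the same side of $Y$ as the
terminal, unless a cut transition lies within distance $2T$ of it. By balance
and \eqref{eq:thin}, $|q(Y)|\le2h^2s$. With the notation of Step 1,
\[
q(S)\le2h^2s+O(\lambda^4c/d^2)=o(c/d).
\]
By \eqref{eq:out} and Gale's theorem, $q$ can be routed with at most
$1/(20d)$ on each surviving wire. Altogether, at most $1/2+1/d+1/4<1$ passes
through each hub.

Regard $\mathcal N$ as a digraph on the hubs and terminals, with unit vertex
capacities. The integrality of flows gives disjoint directed paths joining
the sources to the sinks. Their trajectories satisfy (ii).
\end{proof}

\section{Colouring the multipole}\label{sec:colouring}

\subsection{A flexible system of even cycles}

The ports and the exceptional edges form a $0$-obstacle $A_0$. We apply
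Proposition~\ref{prop:routing} on each of the three levels in turn.

\medskip\noindent\emph{Level 1.}
For a port $zyw$, let $z_0$ and $y_0$ be the other $F$-neighbours of $z$ and
$y$, and let $w_0$ be an $F$-neighbour of $w$. The port has one source and
two sinks, namely
\[
(z,-)\to(z_0,+),\qquad (y_0,-)\to(y,+),\qquad (w_0,-)\to(w,+).
\]
Let $B$ be the union of the ports and \emph{all} members of the resulting
family $\mathcal N$, and put $A_1=A_0\cup B$. We postpone the routing on this
level to the end of the proof. Sign the vertices of $B$ according to their
lifts. Thus $z,y,w$ have signs $-,+,+$, and the signs are correct on all
edges of $B$ except the edges $yw$.

\medskip\noindent\emph{Level 2.}
Call an edge of $F$ a \emph{tooth} if it has an end in $B$ but does not lie
in $B$. By (O1), its other end is outside $A_1$. Lift each tooth according to
the sign of its end in $B$, and direct it outwards. Every vertex has degree
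$2$ in $F$, so each component of $\tilde H$ contains an even number of teeth.

Pair the teeth by edge-disjoint paths in a spanning forest of the transition
graph of the line walk. In each pair choose one tooth at random as a source,
and reverse the other to obtain a sink. An $s$-test set separates at most
$\lambda^3s$ pairs. By \eqref{eq:thin}, reversal changes the membership of
only $O(s\sqrt{h_1})$ teeth. Hoeffding's bound and a union bound over the
test sets show that some choice is balanced.

Join the teeth by Proposition~\ref{prop:routing}, and add the resulting paths
to $A_1$ to obtain $A_2$. These paths and the edges of $F\cap B$ form a
$2$-regular graph $U$ covering $V(B)$. It contains every rigid edge that
meets it. It lifts to $\tilde H$ and avoids the exceptional edges, so the
signs on $B$ extend to correct signs on $U$.

\medskip\noindent\emph{Level 3.}
For each edge $uv\in M\cap U$, exactly one $F$-edge at $u$ and one at $v$ are
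missing from $U$. Neither is rigid or lies in $A_2$. Lift this path of length
three to a trajectory of the alternating walk. Its first arc is a sink and
its last arc is a source. By \eqref{eq:thin}, these terminals form a balanced
set.

Join them, and add the resulting paths to $A_2$ to obtain $A_3$. Together
with $M\cap U$, these paths form disjoint alternating cycles. Switching $F$
along them gives a $2$-factor $F'$ that contains $U$ and all rigid edges, and
agrees with $F$ outside $A_3$. No entrance lies in $A_3$, because all the
terminals used were edges of $F$.

\subsection{Leading the other cycles to the ports}

Call an arc \emph{$\rho$-free} if no path of length at most $\rho$ starting
with it meets $A_3$.

\begin{lemma}\label{lem:free}
Let $r_3/1000\le\rho\le r_3/100$. From every $\rho$-free state of either walk
there is a trajectory with at most $2T_0$ steps to an entrance, such that
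only its last vertex lies in $A_3$, and the third edge at each inner vertex,
directed outwards, is $(\rho/10)$-free.
\end{lemma}

\begin{proof}
Run the walk for $T_0$ steps. The first $\rho/2$ steps cause no violation. At
each later time, apply \eqref{eq:spread} and (O2) to the preceding $\rho/2$
steps. The probability of coming within distance $\rho/10$ of $A_3$ at any of
these times is $O(T_0\lambda^{91}\kappa^{2\rho/5})=o(1)$. By (c), we can thus
reach a $0$-good state without a violation. Continue from it to the entrance
of a port.

By (O3) and goodness, every vertex of $A_3$ within distance $r_3$ of this
continuation is joined to that port by a short path in $A_3$. The entrance is
not in $A_3$, so such a vertex lies beyond the entrance and causes no
violation.
\end{proof}

A \emph{candidate} is an arc of $F'$ farther than $r_3/100$ from $A_3$. For
each candidate $a$, fix a trajectory of the line walk given by
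Lemma~\ref{lem:free}, and call it the \emph{spine}. Whenever the spine omits
an $F$-edge at an inner vertex, apply the lemma again to get an alternating
trajectory from that edge to an entrance. These trajectories lie in different
branches of the spine, so they are disjoint.

Together with the $M$-edges of the spine, they form disjoint alternating
paths that begin and end with entrances. We call these the \emph{detours} of
$a$. They contain no rigid edge, and their inner vertices avoid $A_3$.
Switching $F'$ along them preserves all degrees, except that their ends get
degree $3$. After the switch, all edges of the spine are present.

\begin{lemma}\label{lem:cut}
There is a family of disjoint detours such that switching $F'$ along them
gives a graph $F''$ with the following properties.
\begin{itemize}
\item[\rm(i)] $F''-V(U)$ has no cycle.
\item[\rm(ii)] For every $s$-test set of the alternating walk, at most
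$s\sqrt p$ of these detours have a cut transition on one of their lifts.
\end{itemize}
\end{lemma}

\begin{proof}
First, every path of $F'-V(U)$ with $r_3/20$ edges contains a candidate.
Otherwise both its ends are close to $A_3$, and by (O1) its middle part lies
in $A_3$. But $A_3-V(U)$ consists of disjoint alternating paths and
exceptional edges, and so has no two consecutive edges of $F'$.

Put $D=20T_0$. Choose each candidate independently with probability $p$.
Switch the detours of every chosen candidate that has no other chosen
candidate within distance $D$. These detours are disjoint.

Follow a path of $F''-V(U)$ from a given arc. On reaching a vertex, reveal
the choices within distance $2D$ of it; they determine the next edge. We
claim that, whatever has been revealed, the path ends within the next $11D$
steps with probability at least $p/2$.

Consider the outcome in which no unrevealed candidate within distance $20D$
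of the current vertex is chosen. Suppose that the path does not end within
$10D$ steps in this outcome. Then its steps from $5D$ to $10D$ follow $F'$,
and so include a candidate $a$ directed along the path. Choose $a$ as well.
Its detours are switched, no other switch is affected, and the path follows
the spine of $a$ to a port. In either case we have an outcome of probability
at least $p(1-p)^{2^{O(D)}}\ge p/2$, as claimed. Hence the path lasts for
$p^{-2}/2$ steps with probability at most $\exp(-\lambda^3)$.

Apply Lemma~\ref{lem:lll}. The local events are the individual outcomes of
these explorations in which the path lasts for $p^{-2}$ steps. Each depends
on moderately many variables. The total probability of those depending on a
given variable is at most the expected number of such paths passing within
distance $2D$ of it. This is at most $2^{O(D)}p^{-2}\exp(-\lambda^3)$. The
global events say that more than $s\sqrt p$ cut transitions of an $s$-test
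set lie within distance $D$ of chosen candidates. They are estimated as in
Proposition~\ref{prop:choice}(e). Since the girth of $H$ exceeds $p^{-2}$,
the lemma follows.
\end{proof}

\subsection{Completing the 2-factor}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
Call a port \emph{active} if its entrance lies in $F''$. By
Lemma~\ref{lem:cut}, the graph $F''$ consists of $U$ and of disjoint paths
that pair up the vertices $z$ of the active ports. Call these paths
\emph{stretches}. Each stretch has two correct signings, opposite to each
other. We shall choose one of them, and write $\sigma(z)=\pm1$ for the sign
it gives to an end $z$.

If the two ends of a stretch receive equal signs, then the corresponding path
of $G$ has an odd number of inner vertices. The order of $G$ is even, and all
vertices not inside stretches are covered by disjoint even cycles. So the
number of such stretches is even. Choose an end of each, and pair these ends
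by edge-disjoint paths in a spanning tree of $X_0$.

A \emph{group} is either one of these pairs of stretches, or a single stretch
whose ends receive opposite signs. Each group has two opposite signings in
which the signs of its ends sum to zero. Choose one uniformly at random,
independently for all groups.

We now select terminals of level $1$. Take the source of every active port,
and also its two sinks if $\sigma(z)=+1$. We show that this set is balanced
for some choice of signs.

Let $Y$ be an $s$-test set of the alternating walk. Let $Y(v,\pm)\in\{0,1\}$
indicate whether the lift of $M$ at $(v,\pm)$ belongs to $Y$, and put
$f(v)=(Y(v,+)+Y(v,-))/2$. Suppose that no cut transition lies within distance
$3$ of an active port. Then its source and its first sink both have the value
$Y(z,-)$. Its second sink has the value $Y(z,+)$, because of the path
$(w,+),(y,-),(z,+)$. The port therefore contributes
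\[
-\sigma(z)\,Y(z,\sigma(z))
=\tfrac12\bigl(Y(z,-)-Y(z,+)\bigr)-\sigma(z)f(z)
\]
to the number of sources minus the number of sinks in $Y$. By
\eqref{eq:thin}, this formula fails for only $O(s\sqrt{h_0})$ ports.

A detour between $z$ and $z'$ has odd length, so its two lifts join $(z,\pm)$
to $(z',\mp)$. Unless one of them contains a cut transition, the first terms
of the formula for $z$ and $z'$ cancel. By Lemma~\ref{lem:cut}(ii), the first
terms sum to $O(s\sqrt p)$.

The second terms of one group sum to a bounded symmetric random variable. It
is zero unless $f$ changes along a stretch of the group or along its tree
path. Each edge is used by at most two groups, and $f$ changes along only
$O(\lambda^3s+b)$ edges of $H$, including the rigid ones. For $s<s_0$ the
function $f$ is constant and all the errors vanish. For
$s\ge s_0=\Omega(K/\ell^4)$, Hoeffding's bound shows that
$|\sum\sigma(z)f(z)|>h_1^2s/2$ has probability at most
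\[
2\exp\left(-\Omega\left(\frac{h_1^4s^2}{\lambda^3s+b}\right)\right)
\le\exp(-s/\ell^5).
\]
There are at most $\exp(s/\ell^{10})$ test sets for each $s$. Hence some
choice of signs makes the selected terminals balanced.

Join these terminals by Proposition~\ref{prop:routing}(ii). We get
alternating paths in $B$, and we switch $F''$ along them. At each active port
this removes $zz_0$, so $z$ has degree $2$ again. If $\sigma(z)=+1$, it also
removes $yy_0$ and $ww_0$. In that case add the edge $yw$, and change the
signs of $z$ and $y$ to $+$ and $-$, respectively.

The result is a $2$-factor of $H$ containing all rigid edges. The signs are
correct on the stretches, on the edges $zy$, on the added edges $yw$, and on
all the other edges, which come from $U$ or $B$. Expand the rigid edges and
add the even cycles outside $X_0$. We obtain a $2$-factor of $G$ whose cycles
are all even, so $G$ is colourable.

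The converse implication is trivial, and the size bounds are those of
Lemma~\ref{lem:piece}.
\end{proof}

\section{Beyond the present bound}

The constant $C$ produced by the proof is very large, and
Theorem~\ref{thm:main} says nothing about the orders accessible to computer
search.

The order of the graph enters through Lemma~\ref{lem:net}, where naming one
member of the laminar family costs $\log n$ bits. This forces $K$ to be a
power of $\log n$. The girth must then be large enough for sets of that size
to be nearly forests. To get a constant bound by this method, one would have
to control all large cuts without a union bound over the whole multipole.
Even that would leave open the value $6$ conjectured in \cite{NS}.

\end{document}
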